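\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\title[Accelerated space-time approximations]{Accelerated space-time approximations for stochastic equations with noncommutative noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{asm}[thm]{Assumption}
\newcommand{\R}{\mathbf{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\begin{abstract}
For stochastic equations with noncommutative noise the Euler scheme has strong order $1/2$, and on deterministic or stopping time grids extrapolation cannot improve this. We construct one sequence of random time grids, depending only on the driving Wiener path and arbitrarily close to the uniform grids, on which the strong error of the unmodified Euler scheme has a complete expansion in integer powers of the step size. This holds for all It\^o equations with bounded smooth coefficients and, jointly with an expansion in the spatial mesh size, for implicit finite difference schemes for linear parabolic SPDEs. The Euler scheme thus has strong order one, and Richardson's method accelerates it to any order in time and space simultaneously.
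\end{abstract}

\maketitle

\section{Introduction}

Let $w=(w^{\rho})_{\rho=1}^{d_1}$ be a Wiener process on a stochastic basis $(\Omega,\cF,\cF(t),P)$ and put $y(t):=(t,w(t))$. Given a possibly random grid $0=t_0<\dots<t_n=T$, write
\[
\tau:=T/n,\qquad y_i:=y(t_i),\qquad z_i=(\tau_i,\xi_i):=y_i-y_{i-1}.
\]
We study the implicit Euler scheme
\begin{equation}\label{scheme}
v_i=v_{i-1}+\big(L^h(y_i)v_i+f(y_i)\big)\tau_i+\big(M^{h,\rho}(y_{i-1})v_{i-1}+g^{\rho}(y_{i-1})\big)\xi_i^{\rho}
\end{equation}
on $\R^d$, with $v_0=u_0$. The difference operators are
\[
L^h(y):=\mathfrak a^{\lambda\mu}(y,\cdot)\,\delta_{h,\lambda}\delta_{-h,\mu},\qquad
M^{h,\rho}(y):=\mathfrak b^{\lambda\rho}(y,\cdot)\,\delta_{h,\lambda}.
\]
Repeated indices are summed, $\rho$ over $\{1,\dots,d_1\}$ and $\lambda,\mu$ over a finite set $\Lambda\ni0$ that spans $\R^d$. For $\lambda\neq0$ we set $\delta_{h,\lambda}\phi:=(\phi(\cdot+h\lambda)-\phi)/h$, and $\delta_{h,0}$ is the identity. At $h=0$ differences become directional derivatives. We then obtain differential operators $L^0$, $M^{0,\rho}$ and the stochastic partial differential equation (SPDE)
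\begin{equation}\label{spde}
du=\big(L^0(y(t))u+f(y(t))\big)\,dt+\big(M^{0,\rho}(y(t))u+g^\rho(y(t))\big)\,dw^\rho
\end{equation}
with $u(0)=u_0$. The main example is the Zakai equation of nonlinear filtering, where $w$ is the observation.

Alongside \eqref{spde} we treat the nonlinear It\^o equation
\begin{equation}\label{sde}
dX=V_0(X)\,dt+V_\rho(X)\,dw^\rho,\qquad X(0)=x_0\in\R^d,
\end{equation}
and its Euler--Maruyama scheme
\begin{equation}\label{em}
X_i=X_{i-1}+V_0(X_{i-1})\tau_i+V_\rho(X_{i-1})\xi^\rho_i,\qquad X_0=x_0.
\end{equation}
Our aim is to accelerate the strong convergence of both schemes to any order, in time as well as in space, without any commutativity assumption.

Richardson's method \cite{Ri} combines approximations with different mesh sizes, and requires an expansion of the error in powers of the mesh size. Talay and Tubaro \cite{TT} proved such an expansion for the weak error of \eqref{em}. Gy\"ongy and Krylov \cite{GK} proved a strong expansion in $h$ for finite differences in continuous time, and raised the question of accelerated space-time schemes. Hall \cite{H1} treated \eqref{scheme} on the uniform grid. In his result the extrapolated approximations converge rapidly to the solution of the time discretized equation, whose distance from $u$ is in general of order $\sqrt\tau$. Later work on degenerate equations, $L_p$ estimates, localization and finite elements \cite{H2,Gy,GG1,GG2,GM} also accelerates in space only.

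The obstacle in time is well known. If the noise does not commute, no method based on the values of $w$ on the uniform grid has, in general, order greater than $1/2$; see Clark and Cameron \cite{CC}, and Davie and Gaines \cite{DG} for SPDEs. The normalized Euler error converges only in law, to a process driven by a new Wiener process \cite{JP}. Sampling at stopping times can reduce the error constant \cite{FO}, but it does not raise the order. The known routes to higher order either put iterated integrals into the scheme \cite{KP}, or change the notion of error, as in Davie's couplings \cite{Da} and the weak approximations on random grids of Alfonsi and Bally \cite{AB}.

We keep the scheme, the Wiener process and the notion of error. We only move each grid point by a small fraction of a step, in a way that depends on $w$ over a short interval around that point. Grids that look ahead are known mainly as a hazard. They can alter the quadratic variation \cite{DOS} and lead to a wrong limit, as shown by Gaines and Lyons \cite{GL}; see Foster and Jelin\v{c}i\v{c} \cite{FJ} for conditions that ensure convergence. We prove that they can also remove the fluctuations of the Euler error to all orders, for all smooth equations at once. What remains is a strong version of the Talay--Tubaro expansion.

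There is no conflict with \cite{CC}, since our grids are selected using the whole path on each short interval. The setting is that of a continuously observed signal, from which $n$ samples are passed to the solver. Ours is an existence theorem: the constants are not explicit, and we make no claim about the cost of finding the grids. Also, unlike \cite{GK,H1}, we need the coefficients to be smooth functions of $(t,w(t),x)$ rather than merely predictable.

Section \ref{sec:prelim} contains the assumptions and Section \ref{sec:main} the main results. In Section \ref{sec:aux} we construct the grids and prove that \eqref{scheme} is stable on them, although it is no longer adapted. Section \ref{sec:proof} completes the proofs.

We write $\|\cdot\|_m$ for the norm of the Sobolev space $W^m_2=W^m_2(\R^d)$ and $[\![\phi]\!]_m:=(E\|\phi\|_m^2)^{1/2}$. The class $C_b^\infty$ consists of bounded functions with bounded derivatives of all orders. Constants $C$ may change from line to line and never depend on $h$ or $n$.

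\section{Preliminaries and Assumptions}\label{sec:prelim}

For \eqref{sde} we assume only that $V_0,\dots,V_{d_1}\in C_b^\infty$. For \eqref{spde} we make two assumptions.

\begin{asm}\label{A1}
The coefficients $\mathfrak a^{\lambda\mu}=\mathfrak a^{\mu\lambda}$ and $\mathfrak b^{\lambda\rho}$ are $C_b^\infty$ functions of $(y,x)$. For every $m$, the free terms $f$ and $g^\rho$ are $C_b^\infty$ functions of $y$ with values in $W_2^m$, and $u_0$ is $\cF(0)$-measurable with $[\![u_0]\!]_m<\infty$.
\end{asm}

\begin{asm}\label{A2}
There is $\kappa>0$ such that, for all $(y,x)$ and all real $r_\lambda$,
\[
\sum_{\lambda,\mu\neq0}(2\mathfrak a^{\lambda\mu}-\mathfrak b^{\lambda\rho}\mathfrak b^{\mu\rho})r_\lambda r_\mu\ge\kappa\sum_{\lambda\ne0}r_\lambda^2 .
\]
\end{asm}

Taking for $\Lambda$ the origin and the standard basis, we see that all uniformly parabolic equations with such smooth data are covered.

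Fix an integer $m\ge0$. For $0<|h|\le1$ and integers $s\ge0$ define the Hilbert norms
\[
|\phi|_s^2:=\sum_{\lambda_1,\dots,\lambda_s\in\Lambda}\|\delta_{h,\lambda_1}\cdots\delta_{h,\lambda_s}\phi\|_m^2,
\]
with inner products $(\cdot,\cdot)_s$, and put $[\phi]_s:=(E|\phi|_s^2)^{1/2}$. Differences are bounded by derivatives, so $\|\phi\|_m\le|\phi|_s\le C\|\phi\|_{m+s}$. On the Fourier side $|\cdot|_s$ is obtained from $\|\cdot\|_m$ by inserting the $s$th power of a single weight. Hence $(\phi,\psi)_s\le|\phi|_{s+1}|\psi|_{s-1}$ for $s\ge1$. By the Leibniz rule, $L^h$ and $M^{h,\rho}$ are bounded from $|\cdot|_{s+2}$ and $|\cdot|_{s+1}$, respectively, to $|\cdot|_s$, uniformly in $h$ and $y$. The same is true of their $y$-derivatives.

\begin{lem}\label{lem:coer}
Under Assumptions \ref{A1} and \ref{A2}, for each $s\ge0$,
\begin{equation}\label{coer}
2(\phi,L^h(y)\phi)_s+\sum_\rho|M^{h,\rho}(y)\phi|_s^2\le-\frac\kappa4|\phi|_{s+1}^2+C|\phi|_s^2 .
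\end{equation}
For $t>0$ sufficiently small, independently of $h$ and $y$, the operator $I-tL^h(y)$ is invertible on $W^m_2$ and
\begin{equation}\label{res}
|(I-tL^h(y))^{-1}\phi|_{s+j}\le Ct^{-j/2}|\phi|_s,\qquad j=0,1,2.
\end{equation}
\end{lem}

\begin{proof}
For $m=s=0$, inequality \eqref{coer} holds with $\kappa/2$ in place of $\kappa/4$ by \cite[Lemma 4.1]{H1}, which is taken from \cite{GK}. Apply that case to $\mathsf D\phi$, where $\mathsf D$ is a product of at most $m$ derivatives and of $s$ operators $\delta_{h,\lambda}$. In each term of $[\mathsf D,L^h]$ and $[\mathsf D,M^{h,\rho}]$ a derivative or a difference falls on a coefficient. Therefore
\[
\|[\mathsf D,L^h]\phi\|_0\le C|\phi|_{s+1},\qquad \|[\mathsf D,M^{h,\rho}]\phi\|_0\le C|\phi|_s .
\]
The commutators thus contribute at most $C|\phi|_s|\phi|_{s+1}$, and Young's inequality gives \eqref{coer}. For small $t$ it follows that
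\[
(\phi,(I-tL^h)\phi)_s\ge\tfrac12|\phi|_s^2+\tfrac{\kappa t}8|\phi|_{s+1}^2 .
\]
This gives invertibility, by the Lax--Milgram lemma, and \eqref{res} for $j=0,1$. For $j=2$ use the same inequality with $s+1$ in place of $s$, together with $(\phi,\psi)_{s+1}\le|\phi|_{s+2}|\psi|_s$.
\end{proof}

We also recall the following fact, from \cite{GK} for $h\neq0$ and from \cite{KR} for $h=0$. Let $F$ and $G^\rho$ be predictable and square integrable on $\Omega\times[0,T]$ in every $W_2^m$, and let $\psi(0)$ be like $u_0$. Then, with coefficients evaluated at $y(t)$, the equation
\[
d\psi=(L^h\psi+F)\,dt+(M^{h,\rho}\psi+G^\rho)\,dw^\rho
\]
has a unique solution. For every $m$, uniformly in $|h|\le1$,
\begin{equation}\label{semi}
E\sup_{t\le T}\|\psi(t)\|_m^2\le C[\![\psi(0)]\!]_m^2+C\int_0^T\Big([\![F]\!]_m^2+\sum_\rho[\![G^\rho]\!]_m^2\Big)dt .
\end{equation}

In the proofs we take $f=g^\rho=0$. To reduce to this case, adjoin to the unknown a scalar component $a\equiv1$ and add $a^2$ to every squared norm. Replace $L^h$ by $(\phi,a)\mapsto(L^h\phi+af,0)$, and $M^{h,\rho}$ by $(\phi,a)\mapsto(M^{h,\rho}\phi+ag^\rho,0)$. The added operators are bounded in every norm, so the estimates above persist, with a smaller $\kappa$.

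\section{Main Results}\label{sec:main}

The approximations are read off at deterministic times. Let $q_n$ be the largest power of two not exceeding $n^{3/4}$, and put
\[
\cT_n:=\{\tau\lfloor jn/q_n\rfloor;\ j=0,\dots,q_n\}.
\]
We call the intervals between consecutive points of $\cT_n$ \emph{blocks}. A block has length $\ell\tau$ for an integer $\ell$ with $\lfloor n^{1/4}\rfloor\le\ell\le3n^{1/4}$. Note that $T\in\cT_n$ for all $n$, and that $\cT_n\subset\cT_{2n}$ if $n$ is a power of two.

For each $\sigma\in(0,1/8)$ we construct in Section \ref{sec:aux} a sequence of random grids $\Pi_n=\{0=t_0<\dots<t_n=T\}$. They depend only on $w$, $T$ and $\sigma$, and have the following properties.
\begin{enumerate}
\item[(i)] $|t_i-i\tau|\le2\sigma\tau$ for all $i$, and $\cT_n\subset\Pi_n$.
\item[(ii)] The points of $\Pi_n$ in a block are Borel functions of the increments of $w$ on that block.
\end{enumerate}
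Write $X^n(t_i)$ and $v^{h,n}(t_i)$ for the solutions of \eqref{em} and \eqref{scheme} on $\Pi_n$. By (ii), their values at $t\in\cT_n$ use no observations made after time $t$.

\begin{thm}\label{thm:sde}
Let $\sigma\in(0,1/8)$. For every equation \eqref{sde} with $C_b^\infty$ coefficients there are continuous adapted processes $X^{(0)}=X,X^{(1)},X^{(2)},\dots$, independent of $n$, such that for all $k\ge0$ and $p\ge2$
\[
E\max_{t\in\cT_n}\Big|X^n(t)-\sum_{j=0}^k\tau^jX^{(j)}(t)\Big|^p\le C\tau^{(k+1)p}.
\]
\end{thm}

The case $k=0$ says that the Euler--Maruyama scheme has strong order one. The grids do not depend on $k$. Applying the theorem with $k+1$ and using the Borel--Cantelli lemma, we see that the remainder is also $O(\tau^{k+1})$ almost surely.

The same grids give a joint expansion in $h$ and $\tau$ for the SPDE. No relation between $h$ and $\tau$ is required.

\begin{thm}\label{thm:spde}
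Let Assumptions \ref{A1} and \ref{A2} hold and let $m\ge0$. There is $\sigma_0>0$, depending on $m$ and on the equation, such that the following holds for $\sigma\le\sigma_0$. There are random fields $u^{(i,j)}$, $i,j\ge0$, independent of $h$ and $n$, with $u^{(0,0)}=u$, such that for every $k\ge0$
\[
E\max_{t\in\cT_n}\Big\|v^{h,n}(t)-\sum_{i+j\le k}h^i\tau^ju^{(i,j)}(t)\Big\|_m^2\le C(|h|+\tau)^{2(k+1)}
\]
for all $0<|h|\le1$ and $n\ge n_0$, where $n_0$ does not depend on $h$.
\end{thm}

Now fix $k$. Let $\beta_0,\dots,\beta_k$ be the Richardson weights, determined by $\sum_j\beta_j=1$ and $\sum_j\beta_j2^{-ij}=0$ for $1\le i\le k$. Put
\[
\bar X^n:=\sum_{j=0}^k\beta_jX^{2^jn},\qquad \bar v^{h,n}:=\sum_{j=0}^k\beta_jv^{2^{-j}h,\,2^jn},\qquad \bar\cT_n:=\bigcap_{j=0}^k\cT_{2^jn}.
\]
The set $\bar\cT_n$ contains $T$, and it equals $\cT_n$ if $n$ is a power of two.

\begin{thm}\label{thm:acc}
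Under the conditions of Theorem \ref{thm:sde},
\[
E\max_{t\in\bar\cT_n}|\bar X^n(t)-X(t)|^p\le C\tau^{(k+1)p}.
\]
Under the conditions of Theorem \ref{thm:spde} with $m>d/2$,
\[
E\max_{t\in\bar\cT_n}\sup_{x\in\R^d}|\bar v^{h,n}(t,x)-u(t,x)|^2\le C(|h|+\tau)^{2(k+1)}.
\]
\end{thm}

\begin{proof}
In the combination, a term of total degree $r$ in $(h,\tau)$ is multiplied by $\sum_j\beta_j2^{-rj}$. This factor is $1$ for $r=0$ and $0$ for $1\le r\le k$. Only the exact solution and the remainders are left. Sobolev's embedding gives the supremum in $x$.
\end{proof}

Thus accuracy $\varepsilon$ is reached by $k+1$ runs of the scheme with $O(\varepsilon^{-1/(k+1)})$ time steps, against $\varepsilon^{-2}$ steps on uniform grids. The next elementary observation shows that both the extrapolation and the look-ahead are necessary. Part (b) is a variant of the bounds in \cite{CC,FO}.

\begin{prop}\label{prop:lower}
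In each of the following cases there are an equation \eqref{sde} with $C_b^\infty$ coefficients and a constant $\varepsilon>0$ with the stated property for all large $n$.
\begin{enumerate}
\item[(a)] On every grid with $n$ steps, the error of \eqref{em} at time $T$ is at least $\varepsilon/n$.
\item[(b)] Let $d_1\ge2$. Every linear combination, with deterministic weights, of Euler approximations on grids of stopping times with $n$ points in total has root mean square error at least $\varepsilon/\sqrt n$ at time $T$.
\end{enumerate}
\end{prop}

\section{Auxiliary Results}\label{sec:aux}

We first encode the Euler scheme in an algebra that does not depend on the equation. The encoding is a form of the iterated-sums signature \cite{DET}.

To each multi-index $\alpha=(\alpha_0,\dots,\alpha_{d_1})\neq0$ attach a letter $e_\alpha$ and the monomial $z^\alpha$ in $z=(z^0,\dots,z^{d_1})$. Both have \emph{weight} $|\alpha|:=2\alpha_0+\alpha_1+\dots+\alpha_{d_1}$. The letters attached to $z^0$, $z^\rho$ and $(z^\rho)^2$ are written $e_0$, $e_\rho$ and $e_{\rho\rho}$.

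Let $\cA^N$ be the free real associative algebra with unit on these letters, modulo words of total weight greater than $N$. We give it the Euclidean norm in which words are orthonormal. Let $\fg\subset\cA^N$ be the Lie algebra generated by the letters, so that $G:=\exp\fg$ is a simply connected nilpotent group. Let $\fh$ be the ideal of those elements of $\fg$ in which the one-letter words $e_0,\dots,e_{d_1}$ have coefficient zero. It splits by weight as $\fh=\fh_2\oplus\dots\oplus\fh_N$. Finally, let $\iota$ be the automorphism of $\cA^N$ that multiplies words of weight $r$ by $(-1)^r$.

To a step $z$, and to a grid along which $y$ has increments $z_1,\dots,z_j$, we attach the elements
\[
\Gamma(z):=\exp\Big(\sum_\alpha z^\alpha e_\alpha\Big),\qquad \Gamma:=\Gamma(z_j)\cdots\Gamma(z_1).
\]
Replacing $w$ by $-w$ replaces $\Gamma$ by $\iota\Gamma$. We compare $\Gamma$ with the $G$-valued solution $S=S(s,t)$ of the Stratonovich equation
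\begin{equation}\label{S}
dS=e_\rho S\circ dw^\rho(t)+cS\,dt,\qquad S(s,s)=1.
\end{equation}
Here $c=c_2+c_3+\cdots$, where $c_2:=e_0+\sum_\rho e_{\rho\rho}$, and deterministic elements $c_r\in\fh_r$, $r\ge3$, are chosen below. The coordinates of $S(s,t)^{\pm1}$ are linear combinations of iterated integrals, so their $L^p$ norms are at most $C(1+t-s)^N$.

The \emph{defect} of a grid on $[s,t]$ is $D:=S(s,t)^{-1}\Gamma$. It lies in $\exp\fh$, because the increments of the grid add up to $y(t)-y(s)$. If a grid with data $S_1,D_1$ is followed by a grid with defect $D_2$, the whole has defect
\begin{equation}\label{compose}
D=(S_1^{-1}D_2S_1)D_1 .
\end{equation}
Hence, if $\log D_1$ and $\log D_2$ have no components of weight less than $r$, then neither has $\log D$, and the components of weight $r$ add.

Our goal is to make the defect equal to $1$. Until the end of the proof of Theorem \ref{thm:match} we rescale time so that $\tau=1$. A perturbation of a grid is called \emph{admissible} if it moves only interior nodes, never moves two neighbouring nodes, and changes each coordinate of $y$ at a moved node by at most $\sigma$.

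\begin{lem}\label{lem:pattern}
For every $N\ge2$ there are an integer $K=K_N$, a grid $0=p_0<\dots<p_K=K$ with $|p_i-i|\le\sigma$, a number $a>0$, and a nonempty open set $\mathcal U=-\mathcal U$ of continuous paths on $[0,K]$ starting at $0$, with the following property. For $w\in\mathcal U$ and $x\in\fh$ with $|x|\le a$, some admissible perturbation of $(p_i)$ changes $\Gamma$ into $\Gamma\exp x$ in $\cA^N$. It can be chosen as a Borel function of $(w,x)$ that takes the same value at $(-w,\iota x)$.
\end{lem}

\begin{proof}
\emph{Step 1.} We use the maximal rank argument of control theory, as in \cite{SJ}. For a finite sequence $\mathbf z=(z_1,\dots,z_j)$ in $\R^{1+d_1}$ put $\Gamma(\mathbf z):=\Gamma(z_j)\cdots\Gamma(z_1)$. Let $\fv(\mathbf z)\subset\fg$ be the range of $\Gamma^{-1}d\Gamma$ at $\mathbf z$. For a concatenation,
\begin{equation}\label{range}
\fv(\mathbf z,\mathbf z')=\fv(\mathbf z)+\Ad(\Gamma(\mathbf z))^{-1}\fv(\mathbf z').
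\end{equation}
Choose $\mathbf z^*$, among sequences of all lengths, so that $\fv:=\fv(\mathbf z^*)$ has maximal dimension. By \eqref{range}, $\fv(\mathbf z')\subset\Ad(\Gamma(\mathbf z^*))\fv$ for every $\mathbf z'$. Taking $\mathbf z'=\mathbf z^*$ shows that the right side equals $\fv$. So $\fv$ contains every $\fv(\mathbf z')$.

Now \eqref{range}, applied to $(z,\mathbf z^*)$, shows that $\fv$ is invariant under the unipotent map $\Ad(\Gamma(z))^{-1}$. It is then invariant under its logarithm $-\sum z^\alpha\ad e_\alpha$ for every $z$, hence under each $\ad e_\alpha$. Thus $\fv$ is an ideal. In $G/\exp\fv$ the map $z\mapsto\Gamma(z)$ has zero differential, so it is identically $1$. Therefore all letters lie in $\fv$, and $\fv=\fg$.

Let $K'$ be the length of $\mathbf z^*$. Since $\Gamma$ is polynomial, the sequences of length $K'$ with $\fv(\mathbf z)=\fg$ form a dense set. This set is invariant under the dilations $(z^0,z^\rho)\mapsto(r^2z^0,rz^\rho)$, $r>0$. It therefore contains a sequence $\mathbf z$ whose time components add up to $K'$ and have $i$th partial sum within $\sigma$ of $i$.

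Regard this $\mathbf z$ as a polygon. For a variation $\dot{\mathbf z}$, the coefficients of $e_0,\dots,e_{d_1}$ in $\Gamma^{-1}d\Gamma(\dot{\mathbf z})$ form the vector $\sum\dot z_i$. Hence the variations of the interior vertices are mapped onto $\fh$.

\emph{Step 2.} Let $q:=\dim\fh$ and concatenate $q$ copies of this polygon. Put $K:=qK'$ and let $p_i$ be the times of the vertices. As $\fh$ is an ideal, the variations of the interior vertices of any one copy are still mapped onto $\fh$. Vectors of the form $(1,v)$ span $\R^{1+d_1}$. So we can choose successively, in each copy, one interior vertex and one direction $(1,v)$ such that the $q$ resulting elements of $\fh$ are linearly independent. No two chosen vertices are neighbours.

Let $\gamma$ be a smooth path whose graph passes through all the vertices and has the chosen directions at the chosen ones. For a continuous path $w$ and small $\theta\in\R^q$, let $\Gamma_w(\theta)$ be the element attached to the grid in which the chosen nodes are shifted by $\theta_1,\dots,\theta_q$. Put
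\[
F_w(\theta):=\log\big(\Gamma_w(0)^{-1}\Gamma_w(\theta)\big)\in\fh .
\]
Then $F_\gamma$ is smooth, $F_\gamma(0)=0$, and $J:=F_\gamma'(0)$ is invertible. Choose first $\varepsilon>0$, and then an open neighbourhood $\mathcal U_0$ of $\gamma$ in the uniform norm, so that for $|\theta|\le\varepsilon$ and $w\in\mathcal U_0$ the shifts are admissible and
\[
|J^{-1}F_w(\theta)-\theta|\le\varepsilon/2 .
\]
If $|J^{-1}x|\le\varepsilon/2$, the continuous map $\theta\mapsto\theta-J^{-1}(F_w(\theta)-x)$ sends the ball $|\theta|\le\varepsilon$ into itself. By Brouwer's theorem, $F_w(\theta)=x$ has a solution in this ball.

Put $a:=\varepsilon/(2\|J^{-1}\|)$ and $\mathcal U:=\mathcal U_0\cup(-\mathcal U_0)$. Since $F_{-w}=\iota F_w$, a solution exists for all $w\in\mathcal U$ and $|x|\le a$. The lexicographically least solution in the ball is a Borel function with the required symmetry.
\end{proof}

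Next we define a \emph{base grid} that contains these patterns for all $N$. Split $[0,\infty)$ into consecutive bounded intervals $I_2,I_3,\dots$ of positive length, with $P(|w(1)|\in I_N)\le(2K_N)^{-N}$ for $N\ge3$. A \emph{cell} consists of the step $[0,1]$ followed by the grid $(1+p_i)$ of Lemma \ref{lem:pattern}, where $N$ is determined by $|w(1)|\in I_N$. Its length $1+K_N$ equals its number of steps and has all moments. At the end of a cell we restart the construction with the subsequent increments of $w$. This gives the base grid on $[0,\infty)$. The length of each of its steps is known at the beginning of that step.

Call a cell \emph{$N$-flexible} if $|w(1)|\in I_N$ and $w(1+\cdot)-w(1)\in\mathcal U$. This event has positive probability and is invariant under $w\mapsto-w$. On it the first step $z_1$ is bounded. Applying Lemma \ref{lem:pattern} to $\Ad(\Gamma(z_1))x$, we find $a_N>0$ with the following property.
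\begin{enumerate}
\item[(F)] Suppose a grid begins with an unperturbed $N$-flexible cell, and let $x\in\fh$ with $|x|\le a_N$. Then an admissible perturbation inside this cell changes the element $\Gamma$ of the whole grid into $\Gamma\exp x$ in $\cA^N$.
\end{enumerate}

A \emph{rule} consists of a stopping time $\nu\ge1$ of $w$ and an admissible perturbation of the base grid on $[0,\nu]$ that is a Borel function of the stopped path. We require that $\nu$ be the end of a cell and have all moments, that the first cell and the endpoints of all cells be left unperturbed, and that $\nu$ and the grid be invariant under $w\mapsto-w$. Restarting a rule at time $\nu$, again and again, splits the path into independent, identically distributed \emph{pieces}.

\begin{lem}\label{lem:rule}
There are $c_r\in\fh_r$, $r\ge3$, with $c_r=0$ for odd $r$, such that for every $r\ge1$ some rule satisfies $\Gamma=S(0,\nu)$ in $\cA^r$ almost surely.
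\end{lem}

\begin{proof}
For $r=1$ take one unperturbed cell. Let $r\ge2$, and suppose that we have a rule for $r-1$ and have chosen the $c_j$ with $j<r$. Work in $\cA^r$, where elements of weight $r$ are central. The defect of the rule is $\exp Y=1+Y$ with $Y\in\fh_r$. On $\{\nu=j\}$, the norm $|Y|$ is bounded by a polynomial in $j$, $\max_{[0,j]}|w|$ and $|S(0,j)^{-1}|$. So $Y$ has all moments.

We first arrange that $EY=0$. If $r=2$, then $Y$ is the part of weight $2$ of $\Gamma-S(0,\nu)$. That part of $\Gamma$ is
\[
\sum_i\Big(\sum_{|\alpha|=2}z_i^\alpha e_\alpha+\tfrac12(\xi_i^\rho e_\rho)^2\Big)+\sum_{i<j}(\xi_j^\rho e_\rho)(\xi_i^{\rho'}e_{\rho'}).
\]
The steps of an unperturbed cell are known at their beginning, so the mean of this expression is $E\nu\,(c_2+\frac12\sum_\rho e_\rho^2)$. By the It\^o form of \eqref{S}, the corresponding part of $S(0,\nu)$ has the same mean.

If $r\ge3$, let $Y^0$ be the value of $Y$ when $c_r=0$. In general $Y=Y^0-\nu c_r$, so we define $c_r:=EY^0/E\nu$. By induction the earlier $c_j$ are fixed by $\iota$, and hence $Y^0(-w)=\iota Y^0(w)$. This gives $c_r=0$ for odd $r$.

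Now iterate the rule. Let $\nu_j$ and $Y_j$ belong to the $j$th piece. Let $J_k$ count the pieces among those numbered $2,\dots,k$ whose first cell is $r$-flexible, and put
\[
k_*:=\min\{k\ge2;\ J_k\ge1,\ |Y_1+\dots+Y_k|\le a_rJ_k\}.
\]
The $Y_j$ are centred and have all moments, while $J_k$ is binomial with positive parameter. The Marcinkiewicz--Zygmund and Chebyshev inequalities give $P(k_*>k)=O(k^{-q})$ for every $q$. By the Cauchy--Schwarz inequality, the stopping time $\nu':=\nu_1+\dots+\nu_{k_*}$ has all moments.

Apply (F) to each of the $J_{k_*}$ pieces just counted, with
\[
x:=-(Y_1+\dots+Y_{k_*})/J_{k_*}\in\fh_r .
\]
By \eqref{compose}, the defect on $[0,\nu']$ becomes $1$. We have changed only cells that were unperturbed, and we have not changed the first cell. Under $w\mapsto-w$ the index $k_*$ is invariant and $x$ becomes $\iota x$, so the grid is invariant. This is a rule for $r$.
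\end{proof}

We need the same identity at deterministic times. For an integer $\ell\ge1$, the base grid on $[0,\ell]$ consists of the cells contained in $[0,\ell]$, followed by unit steps. It has $\ell$ steps, and its $i$th node is within $\sigma$ of $i$. Since every cell begins with a unit step, the length of each step is still known at its beginning.

\begin{thm}\label{thm:match}
For every integer $\ell\ge1$ the base grid on $[0,\ell]$ has an admissible perturbation, which is a Borel function of $w|_{[0,\ell]}$, such that for all $N$ and $q$
\[
P\big(\Gamma\ne S(0,\ell)\text{ in }\cA^N\big)\le C_{N,q}\,\ell^{-q}.
\]
\end{thm}

\begin{proof}
First fix $N\ge2$ and iterate the rule of Lemma \ref{lem:rule} for $r=N$. Call a piece flexible if its first cell is $N$-flexible. Use the rule on the pieces completed by time $\ell$, and the base grid on the remaining interval $[s_2,\ell]$. Only this interval can have a nontrivial defect. We remove the defect one weight at a time, working backwards.

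Suppose that $s_r$ is an endpoint of a piece, that all pieces before $s_r$ are still as the rule made them, and that the logarithm of the defect on $[s_r,\ell]$ has no components of weight less than $r$. Let $Y$ be its component of weight $r$. If $Y=0$, put $s_{r+1}:=s_r$. Otherwise let $J:=\lceil|Y|/a_N\rceil$ and apply (F), with $x=-Y/J$, to each of the last $J$ flexible pieces before $s_r$. Let $s_{r+1}$ be the beginning of the earliest of them. By \eqref{compose}, the supposition now holds for $r+1$.

After the step $r=N$ the defect on $[0,\ell]$ is $1$. If at some step there are too few flexible pieces, we give up and use the base grid. It remains to show that this is unlikely.

Let $Q:=\ell^\delta$ with $\delta>0$. By Chebyshev's inequality, independence and union bounds, the following statements hold outside an event whose probability is $O(\ell^{-q})$ for every $q$.
\begin{enumerate}
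\item[(1)] Each of the first $\ell+1$ pieces has length at most $Q$.
\item[(2)] Any $\lceil Q\rceil$ consecutive pieces among these include a flexible one.
\item[(3)] For all integers $0\le s<\ell$, the oscillation of $w$ on $[s,\ell]$ and $|S(s,\ell)^{-1}|$ are at most $Q(\ell-s)^N$.
\end{enumerate}
Assume (1)--(3) and let $\ell$ be large. By (3) there is $b$, depending only on $N$, such that the defect on each interval $[s_r,\ell]$ satisfies
\[
|\log D|\le\big(Q(\ell-s_r+1)\big)^b,
\]
whichever admissible perturbation has been made. By (1), $\ell-s_2\le Q$. If $\ell-s_r\le Q^{\gamma_r}$, then $J\le Q^{b(\gamma_r+2)+1}$. By (1) and (2), going back a time $J\lceil Q\rceil Q$ from $s_r$ we either meet $J$ flexible pieces or reach $0$. Moreover
\[
Q^{\gamma_r}+J\lceil Q\rceil Q\le Q^{\gamma_{r+1}},\qquad \gamma_{r+1}:=b(\gamma_r+2)+4 .
\]
Start with $\gamma_2:=1$ and choose $\delta<1/\gamma_{N+1}$. Then we never reach $0$, and the procedure succeeds.

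Finally, choose integers $\ell_2<\ell_3<\cdots$ such that the procedure for $N$ fails with probability at most $\ell^{-N}$ whenever $\ell\ge\ell_N$. Use it for $\ell_N\le\ell<\ell_{N+1}$, and use the base grid for $\ell<\ell_2$. The series $c$ does not depend on $N$, so equality in $\cA^N$ implies equality in all lower truncations. The theorem follows.
\end{proof}

We can now define $\Pi_n$. On a block $[t',t'']$ of length $\ell\tau$, take the grid of Theorem \ref{thm:match} for the Wiener process $\tau^{-1/2}(w(t'+\tau\,\cdot)-w(t'))$, and map it to the block by $t\mapsto t'+\tau t$. Properties (i) and (ii) are clear. The rescaling multiplies components of weight $r$ by $\tau^{r/2}$. Let $S^\tau$ solve \eqref{S} with $c$ replaced by
\[
c^\tau:=c_2+\tau c_4+\tau^2c_6+\cdots .
\]
Then the element $\Gamma$ of $\Pi_n\cap[t',t'']$ equals $S^\tau(t',t'')$ in $\cA^N$ outside an event of probability $O(n^{-q})$, for all $N$ and $q$.

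Let $\bar t_i$, $\bar y_i$ and $\bar z_i=(\bar\tau_i,\bar\xi_i)$ refer to the rescaled base grid. The $\bar t_i$ are stopping times, and we put $\cG_i:=\cF(\bar t_i)$. The step $\bar\tau_i$ is $\cG_{i-1}$-measurable, with $|\bar\tau_i-\tau|\le2\sigma\tau$. Hence $\zeta_i:=\bar\xi_i/\sqrt{\bar\tau_i}$ is standard normal and independent of $\cG_{i-1}$. The actual nodes satisfy
\[
y_i=\bar y_i+\hat\eta_i,\qquad\text{where }\ \hat\eta:=(\tau\eta^0,\sqrt\tau\eta^1,\dots,\sqrt\tau\eta^{d_1}),
\]
for random vectors $\eta_i\in[-\sigma,\sigma]^{1+d_1}$ that are not adapted. Of any two consecutive $\eta_i$ at least one is zero.

Let $Z$ be the sum of $\sqrt\tau(1+|\zeta_i|)$ over a block. All $L^p$ norms of $Z$ are $O(n^{-1/4})$, and the part of $\Gamma$ of weight $r$ is bounded by $CZ^r$. Thus $\Gamma$ and $S^\tau(t',t'')$ have bounded moments, and for all $N$, $p$ and $q$
\begin{equation}\label{match}
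E|\Gamma-S^\tau(t',t'')|^p\le Cn^{-q}\quad\text{in }\cA^N .
\end{equation}

We turn to the stability of \eqref{scheme} on $\Pi_n$. One step of the scheme is $v_i=A_iv_{i-1}$, where $A_i:=A(y_{i-1},z_i)$ and
\[
A(y,z):=\big(I-z^0L^h(y+z)\big)^{-1}\big(I+z^\rho M^{h,\rho}(y)\big).
\]
Since the $\eta_i$ anticipate, the usual energy argument does not apply to $A_i$.

We remove the $\eta_i$ by the following device. Let $\Theta$ be the set of pairs $\theta=(\beta,\eta)$, where $\beta\in\{0,1\}^{1+d_1}$ is nonzero and $\eta\in[-\sigma,\sigma]^{1+d_1}$ vanishes outside the support of $\beta$. Lebesgue measure in the remaining coordinates gives a measure $d\theta$ on $\Theta$ of mass $(1+2\sigma)^{1+d_1}-1\le C\sigma$. For a smooth vector-valued function $F$ of $\eta$ write $F[\theta]:=D^\beta F(\eta)$. Apply the Newton--Leibniz formula in each coordinate. For every continuous seminorm $\fN$ and every $\eta$ in the cube this gives
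\begin{equation}\label{NL}
\fN\big(F(\eta)-F(0)\big)\le\int_\Theta\fN(F[\theta])\,d\theta .
\end{equation}

\begin{thm}\label{thm:stab}
Let Assumptions \ref{A1} and \ref{A2} hold and fix $m$. If $\sigma$ and $\tau$ are sufficiently small, independently of $h$, there are random continuous seminorms $\fN_{j,i}$ on $W^m_2$, $0\le i\le j\le n$, with two properties.
\begin{enumerate}
\item[(a)] On $\{\eta_i=\eta_j=0\}$ we have $\|A_j\cdots A_{i+1}\phi\|_m\le\fN_{j,i}(\phi)$ for all $\phi$.
\item[(b)] If $\phi$ is $\cG_i$-measurable, then $E\,\fN_{j,i}(\phi)^2\le C[\![\phi]\!]^2_{m+4}$.
\end{enumerate}
\end{thm}

\begin{proof}
The constants in this proof do not depend on $\sigma$.

\emph{Step 1: moving one node.} Consider the two steps adjacent to node $i$,
\[
B_i(\eta):=A(\bar y_i+\hat\eta,\bar z_{i+1}-\hat\eta)\,A(\bar y_{i-1},\bar z_i+\hat\eta).
\]
For integers $a\le0\le b$, let $\cO(a,b)$ be the class of operator functions $F(\eta)$ which, together with each of their $\eta$-derivatives, satisfy
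\[
|F\phi|_{s'}\le C(1+|\zeta_i|+|\zeta_{i+1}|)^C\,\tau^{(s-s')/2}|\phi|_s
\]
whenever $2\le s,s'\le7$ and $a\le s-s'\le b$. Passing through an index between $s$ and $s'$ shows that $\cO(a,b)\cO(a',b')\subset\cO(a+a',b+b')$.

Let $R$ be either resolvent in $B_i(\eta)$, or $R_0:=(I-\tau L^h(\bar y_{i-1}))^{-1}$. Let $L$ and $M$ stand for any operators of orders $2$ and $1$ in the scale $|\cdot|_s$ that are uniformly bounded together with their $\eta$-derivatives. A first $\eta$-derivative of $R$ has the form $(\tau RL)R$. So \eqref{res} gives
\[
R\in\cO(-2,0),\qquad\sqrt\tau RM\in\cO(-1,1),\qquad\tau RL\in\cO(0,2).
\]
In particular both factors of $B_i$ lie in $\cO(-1,0)$, and $B_i\in\cO(-2,0)$.

Put $M_0^\rho:=M^{h,\rho}(\bar y_{i-1})$. Each factor $A(y,z)$ of $B_i$ can be written as
\[
I+z^\rho R_0M_0^\rho+(R-I)+z^\rho(R-R_0)M^{h,\rho}(y)+z^\rho R_0(M^{h,\rho}(y)-M_0^\rho).
\]
The last three terms lie in $\cO(0,2)$. Indeed, $R-I$ has the form $\tau RL$, the difference $R-R_0$ has the form $(\tau RL)R_0$, and $|y-\bar y_{i-1}|\le C\sqrt\tau(1+|\zeta_i|)$. Multiplying the two factors, we get
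\[
B_i(\eta)-I-(\bar\xi_i^\rho+\bar\xi_{i+1}^\rho)R_0M_0^\rho\in\cO(0,2).
\]
The subtracted terms do not depend on $\eta$. Hence every derivative of $B_i$ of positive order lies in $\cO(-2,2)$. For $\cG_{i-1}$-measurable $\phi$ and $\theta\in\Theta$ we conclude that
\begin{equation}\label{insert}
\big[B_i[\theta]\phi\big]_{s'}\le C\tau^{(s-s')/2}[\phi]_s,\qquad 2\le s,s'\le6,\quad|s-s'|\le2 .
\end{equation}

\emph{Step 2: smoothing on the base grid.} Let $\bar A_{j,i}$ be the product of the operators $A(\bar y_{l-1},\bar z_l)$ over $i<l\le j$. Let $\phi$ be $\cG_i$-measurable, put $\phi_j:=\bar A_{j,i}\phi$, and fix $2\le s\le6$. Square the identity
\[
(I-\bar\tau_jL^h(\bar y_j))\phi_j=\phi_{j-1}+\bar\xi_j^\rho M^{h,\rho}(\bar y_{j-1})\phi_{j-1}
\]
in $|\cdot|_s$ and take expectations. For
\[
\mathcal E_j:=E\Big(|\phi_j|_s^2+(1+2\sigma)\tau\sum_\rho|M^{h,\rho}(\bar y_j)\phi_j|_s^2\Big)
\]
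we obtain
\begin{align*}
\mathcal E_j-\mathcal E_{j-1}&\le E\Big(2\bar\tau_j(\phi_j,L^h(\bar y_j)\phi_j)_s+(1+2\sigma)\tau\sum_\rho|M^{h,\rho}(\bar y_j)\phi_j|_s^2\Big)\\
&\le-\frac{\kappa\tau}8[\phi_j]_{s+1}^2+C\tau\mathcal E_j .
\end{align*}
The second inequality follows from \eqref{coer} when $\sigma$ is small. A single step lies in $\cO(-1,0)$, so $\mathcal E_{i+1}+\tau[\phi_{i+1}]^2_{s+1}\le C[\phi]_s^2$. The discrete Gronwall lemma now gives
\begin{equation}\label{energy}
\max_{j\ge i}[\phi_j]_s^2+\tau\sum_{j>i}[\phi_j]_{s+1}^2\le C[\phi]_s^2 .
\end{equation}
If $s\le5$, then \eqref{energy} also gives $[\phi_j]_{s+1}^2\le C[\phi_l]_{s+1}^2$ for $i<l\le j$. Averaging over $l$ yields $[\phi_j]_{s+1}\le C((j-i)\tau)^{-1/2}[\phi]_s$. Splitting the steps into at most four groups of comparable size, we obtain
\begin{equation}\label{smooth}
[\bar A_{j,i}\phi]_{s'}\le C((j-i)\tau)^{(s-s')/2}[\phi]_s,\qquad2\le s\le s'\le6,\quad j-i\ge4 .
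\end{equation}

\emph{Step 3: summing over the moved nodes.} Suppose $\eta_i=\eta_j=0$. At each moved node $l$ between $i$ and $j$ write $B_l(\eta_l)=B_l(0)+(B_l(\eta_l)-B_l(0))$. Expand the product $A_j\cdots A_{i+1}$ and apply \eqref{NL} to each difference. This proves (a) with
\begin{align*}
\fN_{j,i}(\phi):=|\bar A_{j,i}\phi|_3+\sum_{p\ge1}\ \sum_{i_1,\dots,i_p}\int_{\Theta^p}\big|&\bar A_{j,i_p+1}B_{i_p}[\theta_p]\bar A_{i_p-1,i_{p-1}+1}\cdots\\
&\cdots B_{i_1}[\theta_1]\bar A_{i_1-1,i}\,\phi\big|_3\,d\theta_1\cdots d\theta_p .
\end{align*}
The inner sum is over \emph{all} sequences $i<i_1<\dots<i_p<j$ with $i_{r+1}\ge i_r+2$. The $\eta_l$ no longer occur, and every product is adapted.

Consider $l-1\ge0$ steps of the base grid followed by one factor $B[\theta]$. For $s,s'\in\{2,3,4\}$, the norm of this operator from $[\cdot]_s$ to $[\cdot]_{s'}$, on adapted inputs, is at most
\begin{equation}\label{kernel}
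Cl^{-1}(l\tau)^{(s-s')/2}.
\end{equation}
For $l\ge5$ this follows by using \eqref{smooth} from $s$ to $s'+2$ and then \eqref{insert}. For $l\le4$ it follows from \eqref{energy} and \eqref{insert}.

A term of order $p$ in $\fN_{j,i}$ is a product of $p$ such operators, with lengths $l_1,\dots,l_p\le n$, followed by $\bar A_{j,i_p+1}$. Apply \eqref{kernel} along indices $s_0,\dots,s_p$ chosen as follows. Take $s_0=4$ and $s_p=3$. For $0<r<p$ take $s_r=2$ if $l_{r+1}\ge l_r$, and $s_r=4$ otherwise. The $L^2(\Omega)$ norm of the integrand is then at most
\[
C^{p+1}(l_1\tau)^{1/2}\prod_{r=1}^p\frac1{l_r}\ \prod_{r=1}^{p-1}\min\Big(\frac{l_{r+1}}{l_r},\frac{l_r}{l_{r+1}}\Big)^{1/2}\,[\phi]_4 .
\]
We have
\[
\sup_{l\ge1}\sum_{l'\ge1}\frac1{l'}\min\Big(\frac{l'}l,\frac l{l'}\Big)^{1/2}\le C,\qquad\sum_{l\le n}\frac{(l\tau)^{1/2}}l\le C .
\]
Sum over $l_p,\dots,l_1$ in this order and integrate over $\Theta^p$. The terms of order $p$ contribute at most $C(C\sigma)^p[\phi]_4$. For small $\sigma$ the series in $p$ converges. Since $[\phi]_4\le C[\![\phi]\!]_{m+4}$, this proves (b).
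\end{proof}

It remains to connect the algebra with the scheme. Let $\mathcal D$ be the set of families $F=F^h(y)$, $|h|\le1$, of linear operators on $\bigcap_mW^m_2$ with the following property. For all $m$ and $q$ there is $r$ such that $(h,y)\mapsto F^h(y)$ is bounded and has $q$ bounded continuous derivatives in the norm of operators from $W_2^{m+r}$ to $W_2^m$. This set is an algebra, closed under differentiation in $y$. It contains $L^h$ and $M^{h,\rho}$, because
\[
\delta_{h,\lambda}\phi=\int_0^1\lambda\cdot\nabla\phi(\cdot+sh\lambda)\,ds\qquad(\lambda\ne0).
\]

For $F\in\mathcal D$ let $\mathbf A(z)F$ be the formal Taylor series in $z$ of $F(y+z)A(y,z)$. Its coefficients lie in $\mathcal D$, and its constant term is $F$. Define linear maps $\pi(e_\alpha)$ on $\mathcal D$ by
\begin{equation}\label{pi}
\log\mathbf A(z)=\sum_\alpha z^\alpha\pi(e_\alpha).
\end{equation}
Extend $\pi$ to words by $\pi(ab)=\pi(b)\pi(a)$, and to $\cA^N$ by linearity. For $g\in\cA^N$ put $\Psi_g:=\pi(g)I\in\mathcal D$.

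\begin{lem}\label{lem:pi}
\textup{(a)} If $g=\Gamma(z_j)\cdots\Gamma(z_1)$, then $\Psi_g(y)$ is the sum of the terms of weight at most $N$ in the Taylor series of
\[
A(y+z_1+\dots+z_{j-1},z_j)\cdots A(y,z_1).
\]
\textup{(b)} For $F\in\mathcal D$ we have $\pi(e_\rho)F=F_{y^\rho}+FM^{h,\rho}$ and
\[
\pi\Big(c_2+\tfrac12\sum_\rho e_\rho^2\Big)F=F_{y^0}+FL^h+\sum_\rho\big(\tfrac12F_{y^\rho y^\rho}+F_{y^\rho}M^{h,\rho}\big).
\]
\textup{(c)} If $x\in\fh$, then $\pi(x)F=F\Psi_x$.
\end{lem}

\begin{proof}
The Taylor series in (a) is $\mathbf A(z_1)\cdots\mathbf A(z_j)I$, so (a) follows from \eqref{pi}. By \eqref{pi} again, the first map in (b) is the coefficient of $z^\rho$ in $\mathbf A(z)$. The second is the sum of the coefficients of $z^0$ and of the $(z^\rho)^2$. Computing these coefficients gives (b).

For integers $p\ge0$ we have $\mathbf A(z)^pF=F(\cdot+pz)\,\mathbf A(z)^pI$ as formal series. Each coefficient is a polynomial in $p$, so we may differentiate at $p=0$. This gives
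\[
(\log\mathbf A(z))F=z\cdot\nabla_yF+F\,(\log\mathbf A(z))I .
\]
Thus $\pi(e_\alpha)$ is a right multiplication, plus a partial derivative if $e_\alpha$ is one of $e_0,\dots,e_{d_1}$. The commutator of two such maps is a right multiplication. The other letters and the commutators span $\fh$, which proves (c).
\end{proof}

\section{Proof of Main Results}\label{sec:proof}

We show that on $\Pi_n$ each scheme follows, to any order, an equation whose drift is modified by a power series in $\tau$. This is a strong form of backward error analysis; for the weak form see \cite{DF}.

\begin{proof}[Proof of Theorem \ref{thm:spde}]
Choose $\sigma_0$ by Theorem \ref{thm:stab}. Fix $k$ and put $N:=4k+11$. Only finitely many Sobolev norms will be used for the scheme, and we take $n$ so large that \eqref{res} holds in all of them.

\emph{Step 1: the modified equation.} Put $L^h_j:=\Psi_{c_{2j+2}}$ for $j\ge1$. Define $u_h^{(0)},u_h^{(1)},\dots$ recursively by
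\begin{equation}\label{system}
du_h^{(j)}=\Big(L^hu_h^{(j)}+\sum_{l=1}^jL_l^hu_h^{(j-l)}\Big)dt+M^{h,\rho}u_h^{(j)}\,dw^\rho,
\end{equation}
with initial values $u_0$ for $j=0$ and $0$ for $j\ge1$. By \eqref{semi}, these processes are bounded in $L^2(\Omega;C([0,T];W_2^r))$ for every $r$, uniformly in $h$.

Let $U:=\sum_{j\le k+1}\tau^ju_h^{(j)}$. Then
\[
dU=\Big(L^h+\sum_{j\ge1,\ 2j+2\le N}\tau^jL_j^h\Big)U\,dt+M^{h,\rho}U\,dw^\rho+\tau^{k+2}H\,dt,
\]
where $H$ is bounded in the same spaces. For $F\in\mathcal D$, evaluated at $y(t)$, It\^o's formula and Lemma \ref{lem:pi}(b),(c) give
\begin{equation}\label{ito}
d(FU)=(\pi(e_\rho)F)U\,dw^\rho+\Big(\pi\Big(c^\tau+\tfrac12\sum_\rho e_\rho^2\Big)F\Big)U\,dt+\tau^{k+2}FH\,dt .
\end{equation}

Consider a block $[t',t'']$, of length $\Delta\le3Tn^{-3/4}$. Starting from $F=I$, iterate \eqref{ito} as in the It\^o--Taylor expansion, and stop expanding a term once its weight exceeds $N$. By the It\^o form of \eqref{S}, the terms of weight at most $N$ add up to $\Psi_{S^\tau(t',t'')}(y(t'))U(t')$. Since $\tau\le\Delta$, an iterated integral of weight $r$ has $L^2$ norm $O(\Delta^{r/2})$. The terms containing $H$ have norm $O(\Delta\tau^{k+2})$.

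The elements $\Gamma$ and $S^\tau(t',t'')$ are independent of $\cF(t')$. So \eqref{match} allows us to replace $S^\tau$ by $\Gamma$, and we get
\begin{equation}\label{blockerr}
\big[\!\big[\Psi_\Gamma(y(t'))U(t')-U(t'')\big]\!\big]_{m+4}\le C\big(n^{-(N+1)/4}+\Delta\tau^{k+2}\big).
\end{equation}
The expression inside the norm is $\cF(t'')$-measurable.

\emph{Step 2: the scheme within a block.} Let $t'=t_{i'}$. For nodes $t_i$ in the block put
\[
g_i:=\Gamma(z_i)\cdots\Gamma(z_{i'+1}),\qquad\phi_i:=\Psi_{g_i}(y(t'))U(t').
\]
Thus $\phi_{i'}=U(t')$, and at the end of the block $\phi_i=\Psi_\Gamma(y(t'))U(t')$.

Call $(i,j)$ a \emph{stage} if $i<j$ are consecutive unmoved nodes. Then $j=i+1$ or $j=i+2$. The scheme acts across the stage by the operator $B=A(\bar y_i,\bar z_{i+1})$ in the first case, and by $B=B_{i+1}(\eta_{i+1})$ in the second. This operator is a smooth function of $y_i-y(t')$ and of the increments in the stage. Let $B^{(q)}$ be its remainder after the Taylor terms of weight at most $q$ in these variables.

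Write $g_i=\sum_bg_i^b\,b$, where $b$ runs over words of weight $|b|\le N$. The coefficient $g_i^b$ is a homogeneous polynomial of weight $|b|$ in the increments. Hence Lemma \ref{lem:pi}(a) gives
\begin{equation}\label{resid}
B\phi_i-\phi_j=\sum_bg_i^b\,B^{(N-|b|)}\psi_b,\qquad\psi_b:=\Psi_b(y(t'))U(t').
\end{equation}

Let $Z_j:=\sqrt\tau\sum_{i'<l\le j}(1+|\zeta_l|)$. This variable is $\cG_j$-measurable and independent of $\cF(t')$, and its $L^p$ norms are $O(n^{-1/4})$. We have $|g_i^b|\le CZ_j^{|b|}$. For a suitable $r$, Taylor's formula gives
\[
\|D_\eta^\beta B^{(q)}\psi\|_{m+4}\le CZ_j^{q+1}(1+Z_j)^C\|\psi\|_{m+r}
\]
for $\beta\in\{0,1\}^{1+d_1}$, uniformly in the displacement $\eta$ of the middle node, if there is one. Here we use that a derivative in $\eta^\rho$ lowers the weight of vanishing by one and brings a factor $\sqrt\tau\le Z_j$. A derivative in $\eta^0$ lowers it by two and brings a factor $\tau\le Z_j^2$.

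Let $J\ge j$. On the event that $(i,j)$ is a stage, \eqref{resid} and \eqref{NL} show that $\fN_{J,j}(B\phi_i-\phi_j)$ is at most
\[
C\sum_b\Big(\fN_{J,j}\big(Z_j^{|b|}B^{(N-|b|)}(0)\psi_b\big)+\int_\Theta\fN_{J,j}\big(Z_j^{|b|}B^{(N-|b|)}[\theta]\psi_b\big)\,d\theta\Big).
\]
The integral is absent if $j=i+1$. The arguments of the seminorms are now built from the base grid and $U(t')$, so they are $\cG_j$-measurable. By Theorem \ref{thm:stab}(b), the displayed expression has $L^2(\Omega)$ norm $O(n^{-(N+1)/4})$.

\emph{Step 3: the global error.} Let $t_J\in\cT_n$. By telescoping, $v^{h,n}(t_J)-U(t_J)$ is the sum of the stage errors \eqref{resid} and of the block errors estimated in \eqref{blockerr}, each propagated by the scheme from an unmoved node to $t_J$. At most $2n$ pairs $(i,j)$ can be stages. Theorem \ref{thm:stab} and Steps 1 and 2 therefore give
\[
[\![v^{h,n}(t_J)-U(t_J)]\!]_m\le C\big(n^{1-(N+1)/4}+\tau^{k+2}\big)\le C\tau^{k+2}.
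\]
Sum this over the at most $n+1$ points of $\cT_n$ and drop the last term of $U$. We obtain, uniformly in $h$,
\begin{equation}\label{tauexp}
E\max_{t\in\cT_n}\Big\|v^{h,n}(t)-\sum_{j\le k}\tau^ju_h^{(j)}(t)\Big\|_m^2\le C\tau^{2(k+1)}.
\end{equation}

\emph{Step 4: the expansion in $h$.} Here we follow \cite{GK}. Expand the operators $L^h,M^{h,\rho},L_l^h\in\mathcal D$ in powers of $h$, substitute $\sum_ih^iu^{(i,j)}$ for $u_h^{(j)}$ in \eqref{system}, and equate coefficients. The result is a triangular system with principal operators $L^0$ and $M^{0,\rho}$, in which all initial values except that of $u^{(0,0)}$ vanish. By \eqref{semi} it determines the $u^{(i,j)}$ in every $W_2^r$. They do not depend on $h$, $n$ or $k$, and $u^{(0,0)}=u$.

The difference $u_h^{(j)}-\sum_{i\le k}h^iu^{(i,j)}$ solves an equation of the type estimated in \eqref{semi}, with zero initial value. Its free terms are $O(|h|^{k+1})$ in every $W_2^r$, apart from the operators $L_l^h$ applied to the corresponding differences with smaller $j$. By induction on $j$, all these differences are $O(|h|^{k+1})$ in $L^2(\Omega;C([0,T];W_2^r))$ for every $r$. Inserting this in \eqref{tauexp} and discarding the terms with $i+j>k$ completes the proof.
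\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sde}]
Again let $N:=4k+11$. For a smooth function $\phi$ on $\R^d$, now let $\mathbf A(z)\phi$ be the Taylor series in $z$ of $\phi(x+z^0V_0(x)+z^\rho V_\rho(x))$. Define $\pi$ by \eqref{pi} and put $\Psi_g:=\pi(g)\,\mathrm{id}$.

We have $\mathbf A(z)^q(\phi\psi)=(\mathbf A(z)^q\phi)(\mathbf A(z)^q\psi)$ for integers $q\ge0$. Differentiating in $q$ as in Lemma \ref{lem:pi}, we see that each $\pi(e_\alpha)$ is a derivation. It is also a differential operator with $C_b^\infty$ coefficients. Hence $W_j:=\pi(c_{2j+2})$ is a $C_b^\infty$ vector field for each $j\ge1$.

Let $\Phi_{s,t}$ be the flow of the modified equation
\[
d\tilde X=\Big(V_0+\sum_{j\ge1,\ 2j+2\le N}\tau^jW_j\Big)(\tilde X)\,dt+V_\rho(\tilde X)\,dw^\rho .
\]
As in Lemma \ref{lem:pi}(b), we have $\pi(e_\rho)=V_\rho$, and the generator of this equation is $\pi(c^\tau+\frac12\sum_\rho e_\rho^2)$. On a block $[t',t'']$, the It\^o--Taylor expansion and \eqref{match} therefore give
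\begin{equation}\label{loc}
\Phi_{t',t''}(x)-\Psi_\Gamma(x)=O(n^{-(N+1)/4})\quad\text{in }L^p(\Omega),
\end{equation}
uniformly in $x$.

Let $\Xi$ be the composition of the Euler steps in the block. As in Lemma \ref{lem:pi}(a), $\Psi_\Gamma$ is its Taylor polynomial of weight $N$ in the increments. Put $Z':=\sum(\sqrt{\tau_i}+|\xi_i|)$, the sum being over the block, so that $Z'\le CZ$. We claim that
\[
|\Xi(x)-\Psi_\Gamma(x)|\le C(Z')^{N+1}.
\]
For $Z'\ge1$ this is immediate from the boundedness of the coefficients. For $Z'<1$, replace each $z_i$ by $(r^2\tau_i/Z'^2,r\xi_i/Z')$ with $r\in[0,1]$. Then $\Xi$ becomes a composition of maps $x\mapsto x+f_i(x,r)$, where the $C^{N+1}$ norms of the $f_i$ have a bounded sum. By the chain rule and Gronwall's lemma, its derivatives in $r$ up to order $N+1$ are bounded. Taylor's formula at $r=Z'$ proves the claim.

Thus \eqref{loc} also holds with $\Xi$ in place of $\Psi_\Gamma$. The maps $\Xi$ and $\Phi_{t',t''}$ are independent of $\cF(t')$, so we may substitute $x=X^n(t')$. For $t\in\cT_n$, summing over the blocks before $t$,
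\[
X^n(t)-\Phi_{0,t}(x_0)=\sum\Big(\Phi_{t'',t}\big(X^n(t'')\big)-\Phi_{t'',t}\big(\Phi_{t',t''}(X^n(t'))\big)\Big).
\]
Both arguments of $\Phi_{t'',t}$ are $\cF(t'')$-measurable, and the flow is Lipschitz in $L^p$, uniformly in $\tau$. So the sum is $O(n^{1-(N+1)/4})=O(\tau^{k+2})$ in $L^p$. Its maximum over $\cT_n$ is therefore $O(\tau^{k+1})$ in $L^p$.

Finally, by smooth dependence on parameters \cite{Ku}, the map $\tau\mapsto\Phi_{0,\cdot}(x_0)$ is smooth from $[0,T]$ to $L^p(\Omega;C([0,T]))$. Let $X^{(j)}$ be its Taylor coefficients at $0$. Then $X^{(0)}=X$. For $j\le k$ the process $X^{(j)}$ involves only $W_1,\dots,W_j$, so it does not depend on $N$. Taylor's formula completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
In both examples $x_0=0$. For (a) take $dX^1=dt$ and $dX^2=\phi(X^1)\,dt$, where $\phi\in C_b^\infty$ and $\phi(t)=t$ on $[0,T]$. The error at time $T$ is $\frac12\sum\tau_i^2\ge T^2/(2n)$.

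For (b) take $dX^1=dw^1$ and $d(X^2+\mathrm iX^3)=\exp(\mathrm iX^1)\,dw^2$. The approximation of $X^2+\mathrm iX^3$ at time $T$ is $\int_0^TH\,dw^2$, where $H$ is predictable and piecewise constant with at most $n$ jumps. The mean square error is thus at least
\[
E\int_0^T|\exp(\mathrm iw^1(t))-H(t)|^2\,dt .
\]
Split $[0,T]$ into $2n$ equal intervals. Let $Y_j$ be the minimum, over $a\in\mathbf C$, of the integral of $|\exp(\mathrm iw^1)-a|^2$ over the $j$th interval. The $Y_j$ are identically distributed, and by scaling $n^2Y_1$ converges in law to a strictly positive random variable. So there is $\varepsilon'>0$ with $P(Y_j<\varepsilon'n^{-2})\le1/8$ for large $n$.

By Markov's inequality, with probability at least $1/2$ fewer than $n/2$ of the $Y_j$ are below $\varepsilon'n^{-2}$. The process $H$ is constant on the interior of at least $n$ of the intervals. Hence the mean square error is at least $\varepsilon'/(4n)$.
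\end{proof}

\end{document}
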